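# A Short Proof of the Converse Theorem for $O(1,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnard showed that, for a well-endowed lattice of signature $(1,n)$, an invariant piecewise linear function with singularities along Heegner divisors is the singular theta lift of a nearly holomorphic modular form. His proof assumes $n\ge7$ and a conjecture of Burger, Li and Sarnak. We give a short proof that needs neither assumption. The function vanishes almost everywhere on the boundary of hyperbolic space, and the Fourier coefficients of this statement are exactly the conditions for the modular form to exist. It follows unconditionally that a well-endowed Lorentzian lattice with a Weyl vector is associated to a modular form and has dimension at most $26$.

## Notation

| Symbol | Meaning |
|---|---|
| $A$ | the discriminant form $L^*/L$ |
| $\mathbb B_2(s)$ | the function of period $1$ equal to $s^2-s+\frac16$ on $[0,1]$ |
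| $d,\ k$ | $d=n-1$ and $k=2+d/2$ |
| $\mathbf e(s),\ q$ | $e^{2\pi is}$ and $\mathbf e(\tau)$, for $\tau$ in the upper half plane |
| $\mathfrak e_\gamma$ | the standard basis of $\mathbb C[A]$ |
| $L$ | an even lattice of signature $(1,n)$, $n\ge2$ |
| $S,\ T$ | the generators $\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),\sqrt\tau\right)$ and $\left(\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),1\right)$ of $\mathrm{Mp}_2(\mathbb Z)$ |

## 0. Summary of Results

For a Lorentzian lattice, the singular theta correspondence [Bo1] turns a modular form with a pole at the cusp into a piecewise linear function on hyperbolic space. Borcherds [Bo3] found that many interesting reflection groups are controlled by such forms. Barnard [Ba, Chapter 3] proved a conditional converse: for well-endowed lattices, every invariant piecewise linear function $P$ with Heegner singularities arises in this way. He deduced that Weyl vectors come from modular forms, and hence the bound $26$ on the dimension [Ba, Chapter 4].

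Barnard's proof is the only one we know of. It follows Bruinier's method for $O(2,n)$ [Br]. One lifts a sum of Maass–Poincaré series, expands the lift in Bessel functions, splits off its real analytic part, and estimates its difference from $P$ at the cusps. The spectral conjecture then shows that the difference is zero. The maximum principle could replace that last step, because the eigenvalue is negative for the non-negative Laplacian, but all the earlier steps would remain.

Our proof works with $P$ alone and has three steps.

1. In the upper half space model, $P$ is an explicit sum $B$ over its walls, plus a function of the height (Lemma 2.1).
2. Almost every vertical geodesic keeps returning to a compact part of the quotient. So $P$, extended homogeneously, has boundary value zero, and $B$ has constant boundary value (Lemma 2.2 and Corollary 2.6).
3. The Fourier coefficients of this boundary value are pairings of the divisor of $P$ with holomorphic Poincaré series (Proposition 2.5).

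The divisor therefore annihilates all cusp forms, and Serre duality supplies the modular form (Theorem 2.8). Both computations in step 3 are instances of Poisson summation. We use no real analytic forms, Laplacian, Whittaker or Bessel functions, or Kloosterman sums. The standard results that we quote are stated in Section 1, and no result of [Ba] is assumed.

Several ingredients are due to others.

- The notion of a well-endowed lattice, the idea of varying the cusp, and the plan of Section 3 are Barnard's.
- For the lattice of binary quadratic forms, the boundary value of $B$ is Zagier's sum of positive parts of quadratic polynomials. Its connection with modular forms was found in [Za]. See [Ka] for Hermitian forms.
- When $P$ is already known to be a theta lift, the formula of step 1 is due to Bruinier and Schwagenscheidt [BS, Theorem 3.3]. See also [AFHI].
- The theta functions in step 3, and the device of summing them over pairs of integers, come from [Bo1, §§4–5].

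Müller [Mü] has given another route to Bruinier's theorem through the boundary. It rests on the Siegel–Weil formula and the doubling method, which we do not need.

## 1. Introduction

This section fixes definitions and states the known results that we use.

### 1.1 Lattices

Write $v^2=(v,v)$, and let $\mathcal C$ be one of the two cones of positive norm vectors in $L\otimes\mathbb R$. Its rays form the hyperbolic space $\mathrm{Gr}(L)$. We identify a function on $\mathrm{Gr}(L)$ with the function on $\mathcal C$, homogeneous of degree $1$, that has the same values on vectors of norm $1$. Let $\Gamma$ be the group of automorphisms of $L$ that preserve $\mathcal C$ and act trivially on $A$.

**Theorem 1.1** (reduction theory; [Bl], [Ra, Chapter 12]). *There is a countable $\Gamma$-invariant family of pairwise disjoint open horoballs in $\mathrm{Gr}(L)$ whose complement is compact modulo $\Gamma$.*

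A *splitting* is an isomorphism $L\cong K(-1)\oplus II_{1,1}$, where $K$ is positive definite of rank $d$. We write $x\cdot y$ for the inner product of $K$ and put $Q(x)=x\cdot x/2$. A splitting gives coordinates in which
$$(x,a,h)^2=2ah-2Q(x),\qquad L^*=K^*\times\mathbb Z\times\mathbb Z,\qquad A=K^*/K .$$
Negating $(a,h)$ if necessary, we always assume $a>0$ on $\mathcal C$. We identify $\ell\in K^*$ with $(\ell,0,0)$.

An *index* is a pair $(\gamma,m)$ with $\gamma\in A$, $m>0$ and $m\equiv-\gamma^2/2\pmod 1$. A vector $\lambda\in L^*$ of negative norm has index $(\lambda+L,-\lambda^2/2)$. If $L$ has a splitting, every index is the index of a primitive vector of $L^*$, namely $(\ell,1,Q(\ell)-m)$ for any $\ell\in K^*$ in the class $\gamma$.

As in [Ba], $L$ is *well-endowed* if it has a splitting for which the genus of $K$ represents all possible norms. This means that for each index $(\gamma,m)$ there are a lattice $K'$ in the genus of $K$, an isometry $K'^*/K'\cong K^*/K$, and a vector $\mu\in K'^*$ in the class $\gamma$ with $Q(\mu)=m$.

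**Theorem 1.2** (Nikulin [Ni, Theorem 1.14.2]). *If $A$ can be generated by $\dim(L)-2$ elements, then $L$ is unique in its genus and $O(L)\to O(A)$ is surjective.*

### 1.2 Vector-Valued Modular Forms

Let $\rho_L$ be the Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[A]$. It is unitary and has finite image. In terms of a splitting, its complex conjugate is
$$\bar\rho_L(T)\mathfrak e_\gamma=\mathbf e(Q(\gamma))\,\mathfrak e_\gamma,\qquad
\bar\rho_L(S)\mathfrak e_\gamma=\frac{\mathbf e(-d/8)}{\sqrt{|A|}}\sum_{\delta\in A}\mathbf e(-\gamma\cdot\delta)\,\mathfrak e_\delta .$$
For $M\in\mathrm{Mp}_2(\mathbb Z)$ with square root $\phi(\tau)$, put
$$(f|_\kappa M)(\tau)=\phi(\tau)^{-2\kappa}\,\bar\rho_L(M)^{-1}f(M\tau).$$
Let $\mathcal S_k$ be the space of cusp forms of weight $k$ and type $\bar\rho_L$.

For coprime $a,b$ choose $M_{a,b}\in\mathrm{Mp}_2(\mathbb Z)$ with bottom row $(a,b)$. If $(\gamma,m)$ is an index or is $(0,0)$, define the Poincaré series
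$$E_{\gamma,m}=\sum_{\gcd(a,b)=1}(q^m\mathfrak e_\gamma)|_kM_{a,b}.$$
The terms do not depend on the choices and have length at most $|a\tau+b|^{-k}$. As $k>2$, the series converges absolutely and locally uniformly.

**Theorem 1.3** (Petersson; see [Br, §1.2]). *For each index, $E_{\gamma,m}$ lies in $\mathcal S_k$, and the Petersson product with it is a non-zero multiple of the $(\gamma,m)$ Fourier coefficient. Hence these series span $\mathcal S_k$.*

A *divisor* is a finitely supported complex function $c$ on the set of indices with $c(-\gamma,m)=c(\gamma,m)$. For $\lambda\in L^*$ we write $c(\lambda)$ for its value at the index of $\lambda$, and we set $c(\lambda)=0$ if $\lambda^2\ge0$. For a holomorphic function $g=\sum g(\gamma,m)q^m\mathfrak e_\gamma$ with $g|_kT=g$, put
$$c[g]=\sum_{(\gamma,m)}c(\gamma,m)\,g(\gamma,m).$$
Each coefficient is an integral over a compact segment, so $c[\,\cdot\,]$ commutes with locally uniform limits.

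A modular form is *nearly holomorphic* if it is holomorphic on the upper half plane and meromorphic at the cusp.

**Theorem 1.4** (Serre duality; [Bo2, Theorem 3.1], [Br, Theorem 1.17]). *Let $c$ be a divisor. There is a nearly holomorphic form*
$$F=\sum_{(\gamma,m)} c(\gamma,m)\,q^{-m}\mathfrak e_\gamma+O(1)\tag{1.1}$$
*of weight $2-k=(1-n)/2$ and type $\rho_L$ if and only if $c[g]=0$ for all $g\in\mathcal S_k$.*

### 1.3 The Singular Theta Correspondence

A function $P$ on $\mathcal C$ is *piecewise linear with divisor $c$* if, for every $v_0\in\mathcal C$, the function
$$P(v)+\frac14\sum_{\lambda\in L^*\cap v_0^\perp}c(\lambda)\,|(\lambda,v)|\tag{1.2}$$
is linear near $v_0$. The sum is finite because $v_0^\perp$ is definite. Up to the scaling of $c$, these are the continuous piecewise linear functions with singularities along Heegner divisors considered in [Ba].

Let $\Theta_L$ be the Siegel theta function and write $\tau=\tau_1+i\tau_2$. We normalize the singular theta lift of a form $F$ as in (1.1) by
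$$\Phi_F(v)=\frac1{8\sqrt2\,\pi}\int^{\mathrm{reg}}_{\mathrm{SL}_2(\mathbb Z)\backslash\mathcal H}F(\tau)\,\overline{\Theta_L(\tau;v)}\;\tau_2^{1/2}\,\frac{d\tau_1\,d\tau_2}{\tau_2^2}\qquad(v^2=1).$$
We need only the following fact about it, and only in the last paragraph of the main proof.

**Theorem 1.5** (Borcherds [Bo1, Theorems 6.2 and 10.3]). *For $F$ as in (1.1), the function $\Phi_F$ is $\Gamma$-invariant and piecewise linear with divisor $c$.*

## 2. Converse Theorem for $O(1,n)$

In this section we prove the converse of Theorem 1.5. We fix a divisor $c$, and until §2.4 we also fix a splitting.

### 2.1 The Functions

For $x\in K\otimes\mathbb R$ and $t\ge0$, let
$$v(x,t)=(x,\,1,\,Q(x)+t),$$
a vector of norm $2t$. The points with $t>0$ give the upper half space model of $\mathrm{Gr}(L)$, with height $\sqrt{2t}$. For $\lambda=(\ell,a,h)$ and $m=-\lambda^2/2=Q(\ell)-ah$ we have
$$(\lambda,v(x,t))=aQ(x)-\ell\cdot x+h+at,\tag{2.1}$$
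$$a\,(\lambda,v(x,t))=Q(\ell-ax)+a^2t-m.\tag{2.2}$$
Define
$$B_0(x,t)=\frac14\sum_{\ell\in K^*}c(\ell)\,\mathbb B_2(\ell\cdot x),$$
and for each integer $a\ge1$ define
$$B_a(x,t)=\sum_{\lambda=(\ell,a,h)\in L^*}c(\lambda)\min\bigl(0,(\lambda,v(x,t))\bigr).$$
The first sum is finite. In a non-zero term of the second, $m$ lies in a finite set, $Q(\ell-ax)+a^2t<m$ by (2.2), and $h$ is determined by $\ell$, $a$ and $m$. So each $B_a$ is a locally finite sum for $t\ge0$, and
$$B(x,t)=\sum_{a\ge0}B_a(x,t)$$
is a locally finite sum for $t>0$.

For $y\in K$, the map $(x,a,h)\mapsto(x+ay,\;a,\;h+x\cdot y+aQ(y))$ lies in $\Gamma$, preserves $a$, and sends $v(x,t)$ to $v(x+y,t)$. Hence each $B_a$ is $K$-periodic in $x$. So is $P(v(x,t))$ for any $\Gamma$-invariant function $P$.

### 2.2 Piecewise Linear Functions

Here $P$ is $\Gamma$-invariant and piecewise linear with divisor $c$.

**Lemma 2.1.** *There are constants $\alpha,\beta$ such that, for all $x$ and all $t>0$,*
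$$P(v(x,t))=\alpha t+\beta+B(x,t).$$

*Proof.* Call a function *tame* if it has the form $\alpha t+p(x)$ with $p$ a polynomial. By (2.1), linear functions of $v(x,t)$ are tame. Near a given point $v_0$, therefore, $P$ differs by a tame function from
$$-\frac14\sum_{\lambda\in L^*\cap v_0^\perp}c(\lambda)\,|(\lambda,v)|.$$
The same holds for $B$. Indeed, $\min(0,s)=(s-|s|)/2$ and $c(-\lambda)=c(\lambda)$, so $\sum_{a\ge1}B_a$ accounts for the terms with $a\ne0$. Also $\mathbb B_2(s)+|s-h|$ is a polynomial near the integer $h$, so $B_0$ accounts for the terms $\lambda=(\ell,0,h)$.

Thus $P-B$ is locally tame. The half space is connected, so $P-B=\alpha t+p(x)$ everywhere. The polynomial $p$ is $K$-periodic, hence constant. ∎

**Lemma 2.2.** *For all but countably many $x$, there is a sequence $t_i\to0$ with $P(v(x,t_i))\to0$.*

*Proof.* The function $P(v)/\sqrt{v^2}$ is continuous and $\Gamma$-invariant on $\mathrm{Gr}(L)$. So there is a constant $C$ with $|P(v(x,t))|\le C\sqrt t$ outside the horoballs of Theorem 1.1.

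Suppose that $v(x,0)$ is not the base point of any of these horoballs. For each $\varepsilon>0$, the ray $\{v(x,t):0<t<\varepsilon\}$ then lies in no single horoball. The ray is connected and the horoballs are open and disjoint, so it contains a point outside all of them. ∎

### 2.3 The Poincaré Sum

We now compute the boundary value of $B$, for an arbitrary divisor $c$. For integers $a,b$, put
$$\theta_{a,b}(\tau,x)=\sum_{\ell\in K^*}\mathbf e\Bigl(\tau\,Q(\ell-ax)+b\,\bigl(aQ(x)-\ell\cdot x\bigr)\Bigr)\mathfrak e_\ell .$$
The next lemma is the classical transformation law (compare [Bo1, Theorem 4.1]).

**Lemma 2.3.** *For $M\in\mathrm{Mp}_2(\mathbb Z)$ we have $\theta_{a,b}|_{d/2}M=\theta_{(a,b)M}$.*

*Proof.* It suffices to treat $T$ and $S$. The identity
$$Q(\ell-ax)=Q(\ell)+a\bigl(aQ(x)-\ell\cdot x\bigr)\tag{2.3}$$
gives $\theta_{a,b}|_{d/2}T=\theta_{a,a+b}$.

For $S$, let $f(y)=\mathbf e\bigl(-Q(y-ax)/\tau+b(aQ(x)-y\cdot x)\bigr)$. The Gaussian integral gives
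$$\int f(y)\,\mathbf e(y\cdot\ell)\,dy=(\tau/i)^{d/2}\,\mathbf e\Bigl(\tau\,Q(\ell-bx)-a\bigl(bQ(x)-\ell\cdot x\bigr)\Bigr).$$
Insert this in Poisson's formula
$$\sum_{y\in\gamma+K}f(y)=|A|^{-1/2}\sum_{\ell\in K^*}\mathbf e(-\gamma\cdot\ell)\int f(y)\,\mathbf e(y\cdot\ell)\,dy .$$
The result is $\theta_{a,b}|_{d/2}S=\theta_{b,-a}$. ∎

For $a\in\mathbb Z$, define
$$G_a(\tau,x)=\sum_{b\in\mathbb Z,\ (a,b)\ne(0,0)}\frac{\theta_{a,b}(\tau,x)}{(a\tau+b)^2}.$$
The double sum over $b$ and $\ell$ converges absolutely, and locally uniformly in $(\tau,x)$.

**Lemma 2.4.** *We have $c[G_0]=8\pi^2B_0(x,0)$, and $c[G_a]=c[G_{-a}]=4\pi^2B_a(x,0)$ for $a\ge1$.*

*Proof.* The first claim follows from $\sum_{b\ne0}\mathbf e(-bs)/b^2=2\pi^2\,\mathbb B_2(s)$.

For the second we use Lipschitz's formula
$$\sum_{b\in\mathbb Z}\frac{\mathbf e(bu)}{(z+b)^2}=4\pi^2\sum_{h\in\mathbb Z}\min(0,u+h)\,\mathbf e\bigl(-(u+h)z\bigr)\qquad(\operatorname{Im}z>0,\ u\in\mathbb R).$$
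This is Poisson summation for $s\mapsto\min(0,s)\,\mathbf e(-sz)$, whose Fourier transform at $b$ is $1/(4\pi^2(z+b)^2)$.

Take $a\ge1$, $z=a\tau$ and $u=aQ(x)-\ell\cdot x$, and put $\lambda=(\ell,a,h)$. Then $u+h=(\lambda,v(x,0))$ by (2.1). By (2.3), the exponent of $q$ is
$$Q(\ell-ax)-a(u+h)=Q(\ell)-ah=-\lambda^2/2 .$$
Hence
$$G_a(\tau,x)=4\pi^2\sum_{\lambda=(\ell,a,h)\in L^*}\min\bigl(0,(\lambda,v(x,0))\bigr)\,q^{-\lambda^2/2}\,\mathfrak e_\lambda ,$$
and so $c[G_a]=4\pi^2B_a(x,0)$.

The substitution $(b,\ell)\mapsto(-b,-\ell)$ shows that $G_{-a}$ is obtained from $G_a$ by exchanging $\mathfrak e_\gamma$ and $\mathfrak e_{-\gamma}$. This does not change the value of $c[\,\cdot\,]$. ∎

Give the torus $X=(K\otimes\mathbb R)/K$ volume $1$. For $\mu\in K^*$, write
$$\widehat f(\mu)=\int_Xf(x)\,\mathbf e(\mu\cdot x)\,dx,\qquad E_\mu=E_{\mu+K,\,Q(\mu)} .$$

**Proposition 2.5.** *The limit $B(x)=\lim_{t\to0}B(x,t)$ exists for almost every $x$ and is integrable on $X$. For every $\mu\in K^*$,*
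$$8\pi^2\,\widehat B(\mu)=\sum_{j\ge1,\ \mu/j\in K^*}\frac{c[E_{\mu/j}]}{j^2}.$$

*Proof.* Write a non-zero pair $(a,b)$ as $j(a',b')$, with $j\ge1$ and $a',b'$ coprime. By Lemma 2.3,
$$\frac{\theta_{a,b}}{(a\tau+b)^2}=\frac1{j^2}\,\theta_{0,j}|_kM_{a',b'},\qquad\text{where}\quad
\theta_{0,j}=\sum_{\ell\in K^*}\mathbf e(-j\ell\cdot x)\,q^{Q(\ell)}\mathfrak e_\ell .$$
This function is $K$-periodic in $x$. Its Fourier coefficient at $\mu$ is
$$j^{-2}\bigl(q^{Q(\mu/j)}\mathfrak e_{\mu/j}\bigr)\big|_kM_{a',b'}$$
if $\mu/j\in K^*$, and is zero otherwise. These coefficients have length at most $j^{-2}|a'\tau+b'|^{-k}$. So their sum over all $(a,b)$ converges absolutely and locally uniformly in $\tau$, even for $\mu=0$.

Summed over $b$ first, it is $\sum_a\widehat G_a(\tau,\mu)$. Summed over $(a',b')$ first, it is $\sum_jj^{-2}E_{\mu/j}$. Apply $c[\,\cdot\,]$, which commutes with integration over $X$ by Fubini's theorem. Lemma 2.4 gives
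$$8\pi^2\sum_{a\ge0}\int_XB_a(x,0)\,\mathbf e(\mu\cdot x)\,dx=\sum_{j\ge1,\ \mu/j\in K^*}\frac{c[E_{\mu/j}]}{j^2},\tag{2.4}$$
and both series converge.

Now use (2.4) with $\mu=0$ and with the divisor $|c|$ in place of $c$. All terms with $a\ge1$ then have the same sign, so
$$\sum_{a\ge1}\ \sum_{\lambda=(\ell,a,h)}|c(\lambda)|\,\bigl|\min\bigl(0,(\lambda,v(x,0))\bigr)\bigr|$$
is integrable on $X$, and in particular finite almost everywhere. Since $(\lambda,v(x,t))$ increases with $t$ when $a\ge1$, this series dominates $\sum_{a\ge1}B_a(x,t)$ term by term for all $t\ge0$. By dominated convergence, $B(x,t)$ tends to $\sum_aB_a(x,0)$ almost everywhere, and the left side of (2.4) equals $8\pi^2\widehat B(\mu)$. ∎

**Corollary 2.6.** *If $c$ is the divisor of a $\Gamma$-invariant piecewise linear function, then $c[E_\mu]=0$ for every non-zero $\mu\in K^*$.*

*Proof.* In Lemma 2.1, let $t\to0$ along the sequences of Lemma 2.2. This gives $B(x)=-\beta$ almost everywhere, so $\widehat B(\mu)=0$ for $\mu\ne0$. The claim follows from Proposition 2.5 by induction on the largest $j$ with $\mu/j\in K^*$. ∎

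**Example.** Let $K$ be the Leech lattice, and let $c(0,1)=1$ be the only non-zero value of $c$. Then $k=14$ and $E_0=2-48q-\cdots$, so $\widehat B(0)=-48\,\zeta(2)/(8\pi^2)=-1$. Thus $\beta=1$. This agrees with Conway's Weyl vector $(0,0,1)$ of $II_{1,25}$ [Co], whose inner product with $v(x,t)$ is $1$.

### 2.4 Well-Endowed Lattices

The series $E_{\gamma,m}$ depends only on $L$ and the index, so we may now let the splitting vary.

**Lemma 2.7.** *If $L$ is well-endowed, then every index is the index of a vector $\mu\in K^*$ for some splitting of $L$.*

*Proof.* Take $K'$ and $\mu$ as in the definition. The lattice $K'(-1)\oplus II_{1,1}$ is in the genus of $L$, and $A$ can be generated by $d=\dim(L)-2$ elements. By Theorem 1.2 there is an isometry from this lattice to $L$, and it can be chosen to induce the given isometry of discriminant forms. This is the required splitting. ∎

**Theorem 2.8.** *Let $L$ be a well-endowed lattice of signature $(1,n)$, and let $P$ be $\Gamma$-invariant and piecewise linear with divisor $c$. Then $P=\Phi_F$ for a nearly holomorphic modular form $F$ of weight $(1-n)/2$ and type $\rho_L$, with polar part given by (1.1).*

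*Proof.* By Lemma 2.7 and Corollary 2.6, $c[E_{\gamma,m}]=0$ for every index. So $c$ annihilates $\mathcal S_k$ by Theorem 1.3, and Theorem 1.4 gives a form $F$ satisfying (1.1).

By Theorem 1.5, $P-\Phi_F$ is $\Gamma$-invariant and locally linear. It is therefore equal to $(\nu,\cdot)$ for some $\nu\in L\otimes\mathbb C$. Lemma 2.2, applied to this function, gives $(\nu,v(x,0))=0$ for all but countably many $x$. By (2.1), $\nu=0$. ∎

## 3. Lorentzian Lattices with Weyl Vectors

We now derive the consequences for reflection groups, along the lines of [Ba, §4.1]. Throughout, $L$ is well-endowed.

### 3.1 A Piecewise Linear Function

A *root* will mean a primitive vector $r\in L^*$ of negative norm whose reflection $\sigma_r$ preserves $L$. Call $\lambda\in L^*$ *reflective* if $\lambda^2=-2/N$ and $N\lambda\in L$ for some positive integer $N$. This property depends only on the index of $\lambda$.

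**Lemma 3.1.** *A primitive vector of $L^*$ is a root if and only if it is reflective. If $\lambda\in L^*$ and $j\lambda$ is reflective for an integer $j\ge1$, then $\lambda$ is reflective and $j\le2$.*

*Proof.* Let $r$ be primitive of negative norm, and put $N=-2/r^2$. Then $\sigma_r(v)=v+N(r,v)r$. As $(r,L)=\mathbb Z$, this map preserves $L$ exactly when $Nr\in L$. In that case $N\mathbb Z=(Nr,L)\subset\mathbb Z$, so $N$ is an integer.

Next suppose $(j\lambda)^2=-2/N$ and $Nj\lambda\in L$. Then $\lambda^2=-2/(Nj^2)$ and $Nj^2\lambda\in L$. Moreover $(Nj\lambda,\lambda)=-2/j$ is an integer. ∎

Let $W$ be the group generated by the reflections in roots, and let $D\subset\mathcal C$ be a closed chamber. The *simple roots* are the roots normal to the faces of $D$, signed so that $(r,v)\le0$ on $D$. Each $W$-orbit in $\mathcal C$ meets $D$ exactly once, and every root is conjugate under $W$ to a simple root [Vi].

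A *generalized Weyl vector* is a non-zero $\rho\in L\otimes\mathbb R$ such that
$$(\rho,r)=w(r)\,r^2/2\qquad\text{for all simple roots }r,$$
where $w$ is a $W$-invariant real function on $A$. A *Weyl vector* is the case $w=1$. Define $P_\rho(v)=(\rho,v')$, where $v'$ is the point of $D$ in the $W$-orbit of $v$.

**Lemma 3.2.** *The function $P_\rho$ is $\Gamma$-invariant and piecewise linear, with a divisor supported on the indices of roots.*

*Proof.* Put $w_0(\lambda)=w(\lambda)$ if $\lambda$ is reflective and $w_0(\lambda)=0$ otherwise. Set
$$c(\lambda)=w_0(\lambda)-2w_0(2\lambda).$$
This depends only on the index of $\lambda$. By Lemma 3.1 it vanishes unless $\lambda$ is reflective. Reflective indices have $m\le1$, so there are finitely many, and each is the index of a primitive vector, hence of a root. For reflective $\lambda$ we have $\sigma_\lambda\in W$ and $\sigma_\lambda\lambda=-\lambda$, so $c$ is even. Thus $c$ is a divisor.

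For primitive $r$, Lemma 3.1 gives
$$\sum_{j\ge1}j\,c(jr)=\sum_{j\ge1\text{ odd}}j\,w_0(jr)=w_0(r).$$
So the multiples of $r$ contribute $\frac12w_0(r)|(r,v)|$ to (1.2).

Two adjacent chambers have the form $\sigma D$ and $\sigma\sigma_{r_0}D$, with $\sigma\in W$ and $r_0$ simple. The only mirror separating them is $r^\perp$, where $r=\sigma r_0$. We have $\sigma\sigma_{r_0}\rho=\sigma\rho-w(r)r$, so on their union
$$P_\rho(v)=(\sigma\rho,v)-w(r)\max\bigl(0,(r,v)\bigr).$$
Therefore $P_\rho(v)+\frac12w(r)|(r,v)|$ is linear there. It follows that (1.2) is given by the same linear function on any two adjacent chambers containing $v_0$, and hence on all chambers containing $v_0$. So $P_\rho$ has divisor $c$.

Finally, write an element of $\Gamma$ as $\sigma\psi$, with $\sigma\in W$ and $\psi(D)=D$. Then $\psi$ permutes the simple roots. It acts on $A$ as $\sigma^{-1}$ does, so it preserves $w$. Hence $\psi\rho-\rho$ is orthogonal to all simple roots, and so to all roots. The roots $(\ell,1,Q(\ell)-1)$ with $\ell\in K$ span $L\otimes\mathbb R$, so $\psi\rho=\rho$. As $\psi$ normalizes $W$, it preserves $P_\rho$. So does $\sigma$. ∎

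**N.B.** The definition in [Ba] asks that $(\rho,r)$ depend only on the coset of $r$, without spelling out that $\rho\ne0$ or that $w$ is $W$-invariant. Both hold for a Weyl vector, and both are needed for the construction there. The vector $\rho=0$ exists in every dimension. If $P_\rho$ has any divisor $c$, then the computation above forces $w(r)=\sum_{j\ge1}j\,c(jr)$ on simple roots. This sum depends only on the coset of the root $r$, and it is $W$-invariant because $P_\rho$ is.

### 3.2 The Modular Form

**Theorem 3.3.** *Let $L$ be well-endowed with a generalized Weyl vector $\rho$. Then $P_\rho=\Phi_F$ for a non-zero nearly holomorphic form $F$ of weight $(1-n)/2$ and type $\rho_L$. Every polar term of $F$ is a multiple of $q^{r^2/2}\mathfrak e_r$ for some root $r$.*

*Proof.* Combine Lemma 3.2 with Theorem 2.8. The form is non-zero because $P_\rho=(\rho,\cdot)$ on $D$. ∎

**Theorem 3.4.** *A well-endowed Lorentzian lattice with a generalized Weyl vector has dimension at most $26$. If its dimension is $26$, it is $II_{1,25}$.*

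*Proof.* Take $F$ from Theorem 3.3, and let $\Delta$ be the normalized cusp form of weight $12$. By Lemma 3.1, the polar terms of $F$ are multiples of $q^{-1/N}\mathfrak e_\gamma$ with $N\gamma=0$. So $\Delta F$ is a non-zero modular form of weight $(25-n)/2$ that is holomorphic at the cusp. Its weight cannot be negative, so $n\le25$.

If $n=25$, then $\Delta F$ is constant. Only $N=1$ contributes to its constant term, so it is a non-zero multiple of $\mathfrak e_0$. Invariance under $\rho_L(S)$ forces $A=0$. Hence $L$ is the even unimodular lattice $II_{1,25}$. ∎

## Bibliography

[AFHI] C. Alfes, J. Funke, S. Herrero and Ö. Imamoḡlu, *Traces of Green's functions on $\mathbb H^q$ over point-hypersurface pairs*, arXiv:2610.32825.

[Ba] A. G. Barnard, *The singular theta correspondence, Lorentzian lattices and Borcherds–Kac–Moody algebras*, Ph.D. thesis, University of California, Berkeley, 2003, arXiv:math/0307102.

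[Bl] A. Borel, *Introduction aux groupes arithmétiques*, Hermann, 1969.

[Bo1] R. E. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. 132 (1998), 491–562.

[Bo2] R. E. Borcherds, *The Gross–Kohnen–Zagier theorem in higher dimensions*, Duke Math. J. 97 (1999), 219–233.

[Bo3] R. E. Borcherds, *Reflection groups of Lorentzian lattices*, Duke Math. J. 104 (2000), 319–366.

[Br] J. H. Bruinier, *Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors*, Lecture Notes in Math. 1780, Springer, 2002.

[BS] J. H. Bruinier and M. Schwagenscheidt, *Theta lifts for Lorentzian lattices and coefficients of mock theta functions*, arXiv:1912.08126.

[Co] J. H. Conway, *The automorphism group of the 26-dimensional even unimodular Lorentzian lattice*, J. Algebra 80 (1983), 159–163.

[Ka] C. Karabulut, *From binary Hermitian forms to parabolic cocycles of Euclidean Bianchi groups*, arXiv:2103.11462.

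[Mü] M. K.-H. Müller, *The basis problem for modular forms for the Weil representation*, arXiv:2407.01205.

[Ni] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980), 103–167.

[Ra] J. G. Ratcliffe, *Foundations of hyperbolic manifolds*, 2nd ed., Springer, 2006.

[Vi] E. B. Vinberg, *Hyperbolic reflection groups*, Russian Math. Surveys 40 (1985), 31–75.

[Za] D. Zagier, *From quadratic functions to modular functions*, in Number Theory in Progress, Vol. 2, de Gruyter, 1999, 1147–1178.
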